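\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\let\phi\varphi
\let\epsilon\varepsilon
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\Edb}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Almost isometric maps on noncommutative $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M,\N$ be semifinite von Neumann algebras, with $\M$ hyperfinite, and let $1\leq p<\infty$. We call $T\colon L^p(\M)\to L^p(\N)$ an $\epsilon$-isometry if it changes norms by a factor between $1-\epsilon$ and $1+\epsilon$. We prove that for $p\neq2$, such a map is close in operator norm to an isometry from $L^p(\M)$ into $L^p(B(K)\overline{\otimes}\N)$, with an error which depends only on $p$ and $\epsilon$ and tends to $0$ with $\epsilon$. For $p=2$, an $\epsilon$-isometry which is almost $\ell^1$-contractive is close to an isometry of Yeadon type. This is a noncommutative version of Alspach's theorem. The factor $B(K)$ is necessary in general, and can be omitted when $T$ is onto. It follows that almost isometric copies of $L^p(\M)$ are almost contractively complemented, and that for $p\neq2$, the algebras $\M$ and $\N$ are Jordan isomorphic as soon as the Banach--Mazur distance between their $L^p$-spaces is close enough to $1$.
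\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $\M$ and $\N$ be semifinite von Neumann algebras and let $1\leq p<\infty$. For $p\neq 2$, Yeadon \cite{Y} determined all linear isometries $U\colon L^p(\M)\to L^p(\N)$. They are given on $\M\cap L^p(\M)$ by
\begin{equation}\label{Yeadon}
U(a)=wBJ(a),
\end{equation}
where $J\colon\M\to\N$ is a normal Jordan homomorphism, $B$ is a positive operator affiliated with $\N$ and commuting with $J(\M)$, and $w\in\N$ is a partial isometry such that $w^*w=J(1)$ is the support of $B$. This paper is about the stability of that description. Say that a linear map $T\colon L^p(\M)\to L^p(\N)$ is an \emph{$\epsilon$-isometry} if
$$
(1-\epsilon)\norm{x}_p\leq\norm{T(x)}_p\leq(1+\epsilon)\norm{x}_p,\qquad x\in L^p(\M).
$$

On commutative $L^p$-spaces, $p\neq2$, these maps are well understood. Dor \cite{Do} for $p=1$ and Schechtman \cite{Sc} for $p>1$ showed that for small $\epsilon$, the range of an $\epsilon$-isometry is complemented by a projection of norm close to $1$. Alspach \cite{Al} then proved that an $\epsilon$-isometry is close in norm to an isometry, uniformly over all measure spaces.

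The problem we consider is to extend these theorems to noncommutative $L^p$-spaces. The difficulty is to obtain estimates which do not depend on the size of $\M$. The earlier results known to us concern $p=1$. Arazy \cite{Ar} studied almost isometric copies of $\ell^1$ in preduals of von Neumann algebras, and Ozawa \cite{Oz} studied almost \emph{completely} isometric embeddings between preduals. Surjective maps were treated by Ricard and Roydor \cite{RR} in the completely bounded setting, and by Roydor \cite{Ro} in the Banach space setting under a cohomological assumption, whose general validity is announced in \cite{OA}. To our knowledge the problem was open for every $1<p\neq2<\infty$, and for nonsurjective maps when $p=1$, even if $\M$ only ranges over matrix algebras.

We solve it for all hyperfinite $\M$ and all $\N$. Let $\iota$ be the embedding of $L^p(\N)$ as the upper left corner of $L^p(B(K)\overline{\otimes}\N)$. Our main result (Theorem \ref{main}) says that if $p\neq2$ and $T$ is an $\epsilon$-isometry, then there are a Hilbert space $K$ and an isometry $U\colon L^p(\M)\to L^p(B(K)\overline{\otimes}\N)$ such that
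$$
\norm{U-\iota T}\leq\delta,
$$
where $\delta$ depends only on $p$ and $\epsilon$, and tends to $0$ with $\epsilon$. The literal analogue of Alspach's theorem, without $B(K)$, is false (Example \ref{ex}). It is true when $T$ is onto. We deduce the noncommutative Dor--Schechtman theorem, and the fact that $L^p(\M)$ is isolated for the Banach--Mazur distance among semifinite $L^p$-spaces (Corollary \ref{cor}). In contrast, separable infinite dimensional $L^p$-spaces of hyperfinite semifinite algebras form only thirteen isomorphism classes \cite{HRS}.

Our starting point is the work of Le Merdy and Zadeh \cite{LZ}. They showed that what produces the factorization (\ref{Yeadon}) is the preservation of disjointness alone (see also \cite{HRW}), and that for $p=2$, where Clarkson's inequality gives no information, disjointness can be read off from the norm of $L^2(\M;\ell^1)$. We make both facts quantitative. The second one yields the case $p=2$ of Theorem \ref{main}, for maps which are almost $\ell^1$-contractive. The first one becomes a statement on maps which almost preserve disjointness, and is proved for all $p$ at once. We first approximate $T$ on corners of size at most $4$. These local approximations are then glued into a single row contraction over $\N$, whose isometric dilation provides $U$.

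Several ingredients come from other subjects. The averaging over signs in Lemma \ref{measure} is the argument of the quantum Goldreich--Levin theorem \cite{AC}. The construction in Proposition \ref{glue}, which identifies a basis vector and then moves it to a reference vector, is modelled on decoders from quantum information \cite{RB}. The use of minimax to pass from averages to uniform bounds appears in \cite{Do} and \cite{BO}, and the averaging in Section \ref{sec5} follows perturbation theory \cite{Ch}. The need to enlarge the target is familiar from the stability of approximate homomorphisms in the trace norm \cite{GH,DOT,AT}. Those results control a map on the unit ball of $\M$, whereas the operator norm on $L^p(\M)$ also sees elements of arbitrarily small support.

\section{Notation and background}\label{sec2}

We refer to \cite{PX} for noncommutative $L^p$-spaces. All traces are denoted by $\tau$, matrices carry the usual trace, and $p'$ is the conjugate number of $p$. For vectors $\xi,\eta$ of a Hilbert space $H$, we let $\xi\eta^*$ be the operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$. Its transpose is the operator $(\xi\eta^*)^t=\bar\eta\bar\xi^*$ on the conjugate space $\overline H$.

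We say that $\M$ is \emph{hyperfinite} if there is an increasing net of finite dimensional $*$-subalgebras of $\M\cap L^1(\M)$ with $w^*$-dense union. This union is then dense in $L^p(\M)$. The definition covers $B(H)$, commutative algebras and, by \cite{Co}, all injective semifinite algebras with separable predual.

Two elements $a,b\in L^p(\M)$ are \emph{disjoint} if $a^*b=ab^*=0$, and a bounded map is \emph{separating} if it takes disjoint pairs to disjoint pairs. By \cite[Proposition 3.11]{LZ}, the separating maps are exactly the bounded maps of the form (\ref{Yeadon}). We will use that a Jordan homomorphism $J$ is a sum $\pi+\sigma$ of a $*$-homomorphism and an anti-$*$-homomorphism, obtained by cutting $J$ with two orthogonal central projections of the von Neumann algebra generated by its range \cite{St}.

For $z=v|z|$ in $L^p(\N)$ and $1\leq q<\infty$, let $m_q(z)=v|z|^{p/q}\in L^q(\N)$. These Mazur maps are uniformly continuous on bounded sets, with a modulus independent of $\N$ \cite{Ra,Ri}. We put
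$$
d(z)=|z^*|^p\in L^1(\N),\qquad
[z_1,z_2,z_3]=m_{3p}(z_1)\,m_{3p}(z_2)^*\,m_{3p}(z_3)\in L^p(\N).
$$
These maps have the same continuity property. The maps $m_q$ and $d$ are additive on disjoint elements.

We will use the following results of Raynaud \cite{Ra}. Let $\U$ be a free ultrafilter on the integers. There is a von Neumann algebra $\widetilde\N$ such that for any $0<q<\infty$, the ultrapower $L^q(\N)_\U$ is isometric to the Haagerup space $L^q(\widetilde\N)$. These identifications preserve adjoints, positivity, products, Mazur maps and the trace on $L^1$. The $C^*$-ultrapower $\N_\U$, acting coordinatewise, is a $w^*$-dense subalgebra of $\widetilde\N$. By Kaplansky's theorem, any contractive matrix over $\widetilde\N$ is therefore a strong$^*$ limit of matrices represented by sequences of contractive matrices over $\N$. A sequence of different algebras is handled by taking its direct sum.

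Let $\Edb_\alpha$ denote the average over $\alpha\in\{-1,1\}^n$. Interpolation between $p=1,2,\infty$ shows that for $z_1,\ldots,z_n\in L^p(\N)$,
\begin{equation}\label{type}
\Edb_\alpha\Bigl\Vert\sum_i\alpha_iz_i\Bigr\Vert_p^p\leq\sum_i\norm{z_i}_p^p\qquad\hbox{if } p\leq2,
\end{equation}
and that the reverse inequality holds if $p\geq2$.

In the next lemma, $c$ and $c'$ may be columns with entries in $\N$.

\begin{lemma}\label{density}
Let $z\in L^p(\N)$, let $c,c'$ be contractions and let $q=\max(p,2)$. Then
\begin{equation}\label{dens1}
\norm{cz}_p^q\leq\norm{z}_p^{q-p}\,\tau\bigl(c^*c\,d(z)\bigr)
\end{equation}
and
\begin{equation}\label{dens2}
\tau\bigl(|c-c'|^2d(z)\bigr)\leq2\norm{z}_p^p-2\re\tau\bigl(c^*c'd(z)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\norm{z}_p=1$. Let $k=|z^*|$, so that $\norm{cz}_p=\norm{ck}_p$ and $\tau(c^*c\,d(z))=\norm{ck^{p/2}}_2^2$. For $p\leq2$, apply H\"older's inequality to $ck=(ck^{p/2})k^{1-p/2}$. For $p\geq2$, the three lines lemma applied to $\lambda\mapsto ck^{\lambda p/2}$ gives $\norm{ck}_p\leq\norm{ck^{p/2}}_2^{2/p}$. This proves (\ref{dens1}). To get (\ref{dens2}), expand the square.
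\end{proof}

\section{Disjointness and almost separating operators}\label{sec3}

By \cite[Lemma 2.3]{LZ}, the norm of a pair $(a,b)$ in $L^2(\N;\ell^1_2)$ is the infimum of
$$
\norm{uu^*+ww^*}_2^{1/2}\,\norm{v^*v+z^*z}_2^{1/2}
$$
over all factorizations $a=uv$, $b=wz$ in $L^4(\N)$. According to \cite[Lemma 4.1]{LZ}, its square is at most $\norm{a}_2^2+\norm{b}_2^2$ exactly when $a$ and $b$ are disjoint. The proof of that lemma can be made quantitative as follows.

\begin{lemma}\label{L2}
Let $a,b\in L^2(\N)$, $s=\norm{a}_2^2+\norm{b}_2^2$ and $0<\gamma\leq1$. If $\norm{(a,b)}^2_{L^2(\N;\ell^1_2)}<(1+\gamma)s$, then $\norm{a^*b}_1$ and $\norm{ab^*}_1$ are at most $s\sqrt\gamma$.
\end{lemma}

\begin{proof}
After rescaling, we can factor $a=uv$ and $b=wz$ so that $\norm{uu^*+ww^*}_2^2$ and $\norm{v^*v+z^*z}_2^2$ are both at most $(1+\gamma)s$. With $X=\norm{u}_4^4+\norm{w}_4^4$ and $Y=\norm{v}_4^4+\norm{z}_4^4$, this reads
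$$
X+2\norm{u^*w}_2^2\leq(1+\gamma)s,\qquad Y+2\norm{vz^*}_2^2\leq(1+\gamma)s.
$$
The H\"older and Cauchy--Schwarz inequalities give $s^2\leq XY$. Hence $X\geq s/(1+\gamma)$, and so $\norm{u^*w}_2^2\leq\gamma s$. Therefore
$$
\norm{a^*b}_1\leq\norm{v}_4\norm{z}_4\norm{u^*w}_2\leq(Y/2)^{1/2}(\gamma s)^{1/2}\leq s\sqrt\gamma.
$$
The other estimate is symmetric.
\end{proof}

\begin{definition}
A map $T\colon L^p(\M)\to L^p(\N)$ is called \emph{$\epsilon$-admissible} if it is an $\epsilon$-isometry and, for any disjoint $a,b\in L^p(\M)$, both $\norm{T(a)^*T(b)}_{p/2}$ and $\norm{T(a)T(b)^*}_{p/2}$ are at most $\epsilon\norm{a}_p\norm{b}_p$.
\end{definition}

\begin{proposition}\label{adm}
For any $1\leq p<\infty$ and $\gamma>0$, there is $\epsilon>0$ with the following property. Let $T\colon L^p(\M)\to L^p(\N)$ be an $\epsilon$-isometry. If $p=2$, assume that
\begin{equation}\label{l1}
\norm{T\otimes I\colon L^2(\M;\ell^1_2)\to L^2(\N;\ell^1_2)}\leq1+\epsilon.
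\end{equation}
Then $T$ is $\gamma$-admissible.
\end{proposition}

\begin{proof}
It suffices to consider disjoint $a,b$ of norm $1$. If $p=2$, then $\norm{(a,b)}^2_{L^2(\M;\ell^1_2)}\leq2$, hence
$$
\norm{(Ta,Tb)}^2_{L^2(\N;\ell^1_2)}\leq\Bigl(\frac{1+\epsilon}{1-\epsilon}\Bigr)^2\bigl(\norm{Ta}_2^2+\norm{Tb}_2^2\bigr),
$$
and Lemma \ref{L2} applies.

Let $p\neq2$. If the statement fails, there are counterexamples $T_k,a_k,b_k$ with $\epsilon_k\to0$. The sequences $(T_ka_k)$ and $(T_kb_k)$ define unit vectors $a,b\in L^p(\widetilde\N)$ which are not disjoint and satisfy $\norm{a\pm b}_p^p=2$. This contradicts the equality case of Clarkson's inequality in Haagerup spaces \cite[Theorem A.1]{RX}.
\end{proof}

From now on $p$ is fixed, $\epsilon$ is small, and $T\colon L^p(\M)\to L^p(\N)$ is $\epsilon$-admissible. \emph{The letter $\delta$ stands for a function of $\epsilon$ which depends only on $p$ and tends to $0$ with $\epsilon$.} It may change from line to line. We write $a\approx b$ when $\norm{a-b}\leq\delta$, the norm being that of the space to which $a$ and $b$ belong.

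Given mutually disjoint $x_1,\ldots,x_n$ with sum $x$, and $\alpha\in\{-1,1\}^n$, we put $x_\alpha=\sum_i\alpha_ix_i$.

\begin{lemma}\label{four}
Let $a,b\in L^p(\M)$ be disjoint, and let $x=\sum_ix_i$ be a finite sum of mutually disjoint elements. Assume that $a,b,x$ have norm at most $1$. Then:
\begin{itemize}
\item[(i)] $d(T(a+b))\approx d(T(a-b))$;
\item[(ii)] $\norm{d(Ta)-d(Tb)}_1\approx\tau(d(Ta))+\tau(d(Tb))$;
\item[(iii)] if $p>1$, then $T(a)\,m_{p'}(Tb)^*\approx0$;
\item[(iv)] $[T(x_\alpha),T(x_{\alpha\beta}),T(x_\beta)]\approx T(x)$ for any signs $\alpha,\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
In (iv) we may group the $x_i$ according to the value of $(\alpha_i,\beta_i)$. Thus each assertion involves at most four disjoint elements of the unit ball, and it holds with equality if their images are disjoint. Given a sequence of counterexamples with $\epsilon_k\to0$, the images define disjoint elements of $L^p(\widetilde\N)$, which is a contradiction.
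\end{proof}

The next two lemmas deal with disjoint families of arbitrary length.

\begin{lemma}\label{measure}
Let $x_1,\ldots,x_n\in L^p(\M)$ be mutually disjoint, with $\sum_i\norm{x_i}_p^p=1$. There exist $F_1,\ldots,F_n\in\N^+$ such that
$$
\sum_iF_i^2\leq1\qquad\hbox{and}\qquad\sum_i\tau\bigl(F_i^2\,d(Tx_i)\bigr)\geq1-\delta.
$$
\end{lemma}

\begin{proof}
Let $x=\sum_ix_i$. Fix $\alpha$, let $a$ be the sum of the $x_i$ such that $\alpha_i=1$, and let $b=x-a$. Choose a selfadjoint unitary $u_\alpha\in\N$ such that $u_\alpha(d(Ta)-d(Tb))=|d(Ta)-d(Tb)|$. By Lemma \ref{four} (ii),
$$
\tau\bigl((1-u_\alpha)d(Ta)\bigr)+\tau\bigl((1+u_\alpha)d(Tb)\bigr)\approx0.
$$
By Lemma \ref{four} (i), this remains true with $a_\beta,b_\beta$ in place of $a,b$, for any signs $\beta$. Applying (\ref{dens1}) to the projections $(1\mp u_\alpha)/2$, we obtain $u_\alpha T(a_\beta)\approx T(a_\beta)$ and $u_\alpha T(b_\beta)\approx-T(b_\beta)$. Hence
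$$
u_\alpha T(x_{\alpha\beta})\approx T(x_\beta)\qquad\hbox{for all }\alpha,\beta.
$$
Let $c_i=\Edb_\alpha(\alpha_iu_\alpha)$. These operators are selfadjoint and
$$
1-\sum_ic_i^2=\Edb_\alpha\Bigl(u_\alpha-\sum_i\alpha_ic_i\Bigr)^2\geq0.
$$
Averaging the preceding estimate over $\alpha$ yields $\sum_i\beta_ic_iT(x_i)\approx T(x_\beta)$ for all $\beta$. It follows that
$$
\sum_i\norm{c_iT(x_i)}_p^p\geq1-\delta.
$$
Indeed for $p\leq2$ we apply (\ref{type}) to the elements $c_iT(x_i)$, and for $p\geq2$ we apply the reverse inequality to the elements $c_iT(x_i)-T(x_i)$. Now use (\ref{dens1}) in the direct sum of $n$ copies of $\N$, and take $F_i=|c_i|$.
\end{proof}

When $\M=\bigoplus_jB(H_j)$ is finite dimensional, a \emph{rank one element} is a rank one operator in one of the blocks $B(H_j)$.

\begin{lemma}\label{rankone}
Assume that $\M$ is finite dimensional. Let $U\colon L^p(\M)\to L^p(\N)$ be a separating isometry such that $\norm{Tx-Ux}_p\leq\epsilon\norm{x}_p$ for any rank one element $x$. Then $\norm{T-U}\leq\delta$.
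\end{lemma}

\begin{proof}
Let $\norm{x}_p=1$ and write $x=\sum_ix_i$ as a sum of mutually disjoint rank one elements. For $p=1$ the triangle inequality suffices, so let $p>1$.

Put $\phi_i=m_{p'}(Ux_i)^*$ and $\phi_\alpha=\sum_i\alpha_i\phi_i$. Since the $Ux_i$ are disjoint, $\phi_\alpha$ is the norming functional of $U(x_\alpha)$. Moreover
$$
\Edb_\alpha\re\tau\bigl(T(x_\alpha)\phi_\alpha\bigr)=\sum_i\re\tau\bigl(T(x_i)\phi_i\bigr)\geq1-\epsilon.
$$
The averaged quantity never exceeds $1+\epsilon$. By Markov's inequality, it is at least $1-7\epsilon$ for three quarters of the signs $\alpha$. For these signs, $T(x_\alpha)\approx U(x_\alpha)$ by uniform convexity. We can choose $\alpha,\beta$ such that $\alpha$, $\beta$ and $\alpha\beta$ all have this property. Then Lemma \ref{four} (iv) gives
$$
T(x)\approx[T(x_\alpha),T(x_{\alpha\beta}),T(x_\beta)]\approx[U(x_\alpha),U(x_{\alpha\beta}),U(x_\beta)]=U(x).\qedhere
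$$
\end{proof}

\section{Almost isometries on finite dimensional $L^p$-spaces}\label{sec4}

In this section $\M=\bigoplus_jB(H_j)$ is finite dimensional. Multiplying each block by a scalar, we may assume that it carries its usual trace.

A \emph{row} on an $n$-dimensional Hilbert space $\K$ is a linear map $Z\colon\K\to\N$ such that $\sum_kZ(\zeta_k)Z(\zeta_k)^*\leq1$ for one, hence any, orthonormal basis $(\zeta_k)$. Thus the rows form the unit ball of $M_{1,n}(\N)$. When $\K$ contains $H\oplus\overline H$, we write
$$
Z_1(\xi)=Z(\xi\oplus0),\qquad Z_2(\xi)=Z(0\oplus\bar\xi),\qquad\xi\in H.
$$
The indices $1$ and $2$ will correspond to the multiplicative and antimultiplicative parts of a Jordan homomorphism.

We first work in a single block $B(H)$. Fix a unit vector $e\in H$. If $\dim H\geq2$, fix a unit vector $f\perp e$ and put
\begin{equation}\label{y}
y_1=[T(ef^*),T(ff^*),T(fe^*)],\qquad y_2=[T(fe^*),T(ff^*),T(ef^*)].
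\end{equation}
If $\dim H=1$, put $y_1=T(ee^*)$ and $y_2=0$. The meaning of these elements is explained by the exact case.

\begin{lemma}\label{exact}
Let $E$ be a finite dimensional Hilbert space, with $e,f$ as above, and let $U\colon S^p(E)\to L^p(\widetilde\N)$ be a separating isometry. Define $y_1,y_2$ with $U$ in place of $T$. Then $y_1,y_2$ are disjoint, $y_1+y_2=U(ee^*)$, and there are rows $Z,Z'$ on $E\oplus\overline E$, with values in $\widetilde\N$, such that
\begin{equation}\label{model}
U(\xi\eta^*)=Z_1(\xi)y_1Z_1'(\eta)^*+Z_2(\eta)y_2Z'_2(\xi)^*,\qquad\xi,\eta\in E.
\end{equation}
Moreover for any unit vector $\xi$ and $r=1,2$, both $Z_r(\xi)^*Z_r(\xi)$ and $Z_r(e)$ equal the left support of $y_r$, and $Z_1(\xi)^*Z_2(\xi)=0$. The same holds for $Z'$, with right supports.
\end{lemma}

\begin{proof}
We recall Yeadon's argument, as $\widetilde\N$ need not be semifinite. Let $U(1)=wB$ be the polar decomposition. For a projection $q$, the elements $U(q)$ and $U(1-q)$ are disjoint. Hence $U(q)=wBJ(q)$, where $J(q)$ is the right support of $U(q)$, and $J(q)$ commutes with $B$. Since $B$ is injective on its support, $J$ extends to a linear map with $U=wBJ$. This map takes orthogonal projections to orthogonal projections, so it is a Jordan homomorphism.

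Write $J=\pi+\sigma$, with $\sigma=0$ if $\dim E=1$. For a partial isometry $x$ we have $m_{3p}(U(x))=wB^{1/3}J(x)$. Hence $y_1=wB\pi(ee^*)$ and $y_2=wB\sigma(ee^*)$. It remains to take
$$
Z_1'(\xi)=\pi(\xi e^*),\qquad Z_2'(\xi)=\sigma(e\xi^*),\qquad Z_r(\xi)=wZ_r'(\xi)w^*.\qedhere
$$
\end{proof}

Our aim is to obtain an approximate form of (\ref{model}), with rows which serve all vectors of all blocks at once. We need to express $Z_r(\xi)$ by quantities which are exactly linear or antilinear in $\xi$. This is the role of the following element.

\begin{lemma}\label{phi}
There is $\phi\in L^{p'}(\N)$, with $\norm{\phi}_{p'}\leq2^p$, such that $T(ee^*)\phi\approx d(T(ee^*))$, and $T(\xi\xi^*)\phi\approx0$ for any unit vector $\xi\in H$ orthogonal to $e$.
\end{lemma}

\begin{proof}
If $p>1$, take $\phi=m_{p'}(T(ee^*))^*$ and use Lemma \ref{four} (iii).

Let $p=1$. We note that if $z\in L^1(\N)$ and a contraction $c\in\N$ satisfy $\re\tau(zc)\approx\norm{z}_1\approx1$, then $zc\approx d(z)$. Indeed write $z=d(z)v$, with $v$ a partial isometry. Then $(vc)^*d(z)\approx d(z)$ by Lemma \ref{density}, and we take adjoints.

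By the Hahn--Banach theorem, there are $\phi_+,\phi_-\in\N$ of norm at most $(1-\epsilon)^{-1}$ such that
$$
\tau\bigl(T(x)\phi_\pm\bigr)=\tau\bigl(x(ee^*\pm(1-ee^*))\bigr),\qquad x\in B(H).
$$
By the above observation, $T(ee^*)\phi_\pm\approx d(T(ee^*))$, and $T(\xi\xi^*)\phi_\pm\approx\pm d(T(\xi\xi^*))$ for unit vectors $\xi\perp e$. Take $\phi=(\phi_++\phi_-)/2$.
\end{proof}

Fix such a $\phi$. Let $s_1$ be the support of the positive part of $d(y_1)-d(y_2)$, and let $s_2=1-s_1$. We define a linear map $\Lambda_1$ and an antilinear map $\Lambda_2$ from $H$ into $L^1(\N)$ by
$$
\Lambda_1(\xi)=T(\xi e^*)\phi s_1,\qquad\Lambda_2(\xi)=T(e\xi^*)\phi s_2.
$$
The map $T^\sharp(x)=T(x^*)^*$ is $\epsilon$-admissible as well, and formula (\ref{y}) applied to $T^\sharp$ gives $y_1^*,y_2^*$. We let $\Lambda_1',\Lambda_2'$ be the maps associated with $T^\sharp$.

\begin{lemma}\label{local}
Let $\xi,\eta\in H$ be unit vectors, and let $E$ be the span of $e,f,\xi,\eta$. There are rows $X,X'$ on $E\oplus\overline E$ such that for $\zeta\in\{\xi,\eta\}$ and $r=1,2$,
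\begin{itemize}
\item[(i)] $T(\xi\eta^*)\approx X_1(\xi)y_1X_1'(\eta)^*+X_2(\eta)y_2X'_2(\xi)^*$;
\item[(ii)] $d(T(\zeta\zeta^*))\approx\sum_rX_r(\zeta)d(y_r)X_r(\zeta)^*$;
\item[(iii)] $\Lambda_r(\zeta)\approx X_r(\zeta)d(y_r)$ and $\Lambda'_r(\zeta)\approx X'_r(\zeta)d(y_r^*)$.
\end{itemize}
Moreover $\norm{y_1}_p^p+\norm{y_2}_p^p\approx1$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of data $T_k,E_k,\xi_k,\eta_k$, with $\epsilon_k\to0$, for which no choice of rows makes all the errors smaller than some fixed $\gamma>0$. Since $\dim E_k\leq4$, we may assume that $E_k=E$ and $e,f$ do not depend on $k$, and that $\xi_k\to\xi$ and $\eta_k\to\eta$. The maps $T_k$ induce a separating isometry $U\colon S^p(E)\to L^p(\widetilde\N)$. The sequences of elements $y_r,\phi,s_r$ define elements of the ultrapowers, which we denote by the same letters, and $y_1,y_2$ are the elements attached to $U$.

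Let $Z,Z'$ be given by Lemma \ref{exact}. We claim that they satisfy all the assertions with equality. This is clear for (i), (ii) and the last one. Let us check (iii). We have
$$
\tau\bigl(s_1(d(y_1)-d(y_2))\bigr)=\norm{(d(y_1)-d(y_2))_+}_1=\tau(d(y_1)),
$$
hence $d(y_r)s_r=d(y_r)$ and $d(y_1)s_2=d(y_2)s_1=0$. By Lemma \ref{phi},
$$
(y_1+y_2)\phi=d(y_1)+d(y_2),\qquad U(\omega\omega^*)\phi=0\quad\hbox{for }\omega\in E,\ \omega\perp e.
$$
Multiply these identities on the left by $Z_r(e)$ and $Z_r(\omega)^*$ respectively. We obtain $y_r\phi=d(y_r)$ and $y_rZ_r'(\omega)^*\phi=0$. Thus for any $\zeta\in E$, the element $y_rZ'_r(\zeta)^*\phi$ is a scalar multiple of $d(y_r)$. By (\ref{model}), there are scalars $\lambda,\mu$ such that
$$
U(\zeta e^*)\phi=Z_1(\zeta)d(y_1)+\lambda d(y_2),\qquad
U(e\zeta^*)\phi=\mu d(y_1)+Z_2(\zeta)d(y_2).
$$
Multiplying on the right by $s_1$ and $s_2$ gives the first half of (iii). The second half follows in the same way, since $U^\sharp$ satisfies (\ref{model}) with $y_r^*$ in place of $y_r$ and with $Z,Z'$ exchanged.

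Finally, approximate $Z$ and $Z'$ in the strong$^*$ topology by rows represented by sequences of rows over the original algebras. Multiplication on $L^p$ and $L^1$ is continuous for this topology on bounded sets. Hence all the errors become smaller than $\gamma$ for some $k$, a contradiction.
\end{proof}

We now make the above choices in each block, and we let
$$
\K=\bigoplus_j\,(H_j\oplus\overline{H_j}),\qquad n=\dim\K.
$$
It is understood that $y_r$ and $\Lambda_r$ refer to the block containing the vector under consideration.

\begin{proposition}\label{glue}
There is a row $Z$ on $\K$ such that for any $j$ and any unit vector $\xi\in H_j$,
\begin{equation}\label{Q}
\re\sum_{r=1,2}\tau\bigl(Z_r(\xi)^*\Lambda_r(\xi)\bigr)\geq1-\delta.
\end{equation}
\end{proposition}

\begin{proof}
For any row $Z$, the left hand side of (\ref{Q}) is a hermitian form on each $H_j$. It therefore equals $\langle Q_Z\xi,\xi\rangle$ for a selfadjoint $Q_Z\in\M$, which depends affinely and $w^*$-continuously on $Z$. The rows form a $w^*$-compact convex set. By the minimax theorem, it suffices to find, for each $\rho\in\M^+$ with $\tau(\rho)=1$, a row $Z$ such that $\tau(\rho Q_Z)\geq1-\delta$.

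Write $\rho=\sum_i\lambda_i\xi_i\xi_i^*$, where $(\xi_i)$ is the union of orthonormal bases of the spaces $H_j$. Let $(F_i)$ be given by Lemma \ref{measure} for the disjoint family $x_i=\lambda_i^{1/p}\xi_i\xi_i^*$. Let $X^{(i)}$ be the row given by Lemma \ref{local} for $\xi=\eta=\xi_i$, and put $a_{i,r}=X_r^{(i)}(\xi_i)$. Define $Z$ by
$$
Z_r(\xi_i)=F_i\,a_{i,r}.
$$
This is a row, because
$$
\sum_{i}F_i\,(a_{i,1}a_{i,1}^*+a_{i,2}a_{i,2}^*)\,F_i\leq\sum_iF_i^2\leq1.
$$
By Lemma \ref{local} (iii) and (ii),
$$
\langle Q_Z\xi_i,\xi_i\rangle\approx\sum_r\tau\bigl(F_i\,a_{i,r}d(y_r)a_{i,r}^*\bigr)\approx\tau\bigl(F_i\,d(T(\xi_i\xi_i^*))\bigr).
$$
These estimates are uniform in $i$, and $F_i\geq F_i^2$. Consequently,
$$
\tau(\rho Q_Z)\approx\sum_i\tau\bigl(F_i\,d(Tx_i)\bigr)\geq1-\delta.\qedhere
$$
\end{proof}

\begin{theorem}\label{finite}
There exist $W,W'\in M_{n+1,n}(\N)$ with $W^*W=W'^*W'=1$, and $z_{j,1},z_{j,2}\in L^p(\N)$ with $\norm{z_{j,1}}_p^p+\norm{z_{j,2}}_p^p=1$, such that the separating isometry $U\colon L^p(\M)\to L^p(M_{n+1}(\N))$ given by
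\begin{equation}\label{U}
U\bigl((x_j)_j\bigr)=W\Bigl(\bigoplus_j\,(x_j\otimes z_{j,1})\oplus(x_j^t\otimes z_{j,2})\Bigr)W'^*
\end{equation}
satisfies $\norm{U-\iota T}\leq\delta$. Moreover $z_{j,2}=0$ whenever $\dim H_j=1$.
\end{theorem}

\begin{proof}
Let $Z$ and $Z'$ be given by Proposition \ref{glue} for $T$ and $T^\sharp$. Regard them as elements of $M_{1,n}(\N)$ and put
$$
W=\begin{pmatrix}Z\\(1-Z^*Z)^{1/2}\end{pmatrix},\qquad
W'=\begin{pmatrix}Z'\\(1-Z'^*Z')^{1/2}\end{pmatrix}.
$$
Define $W_r(\xi)$ and $W'_r(\xi)$ as for rows. For a unit vector $\xi$, these are isometric columns, with first entries $Z_r(\xi)$ and $Z_r'(\xi)$. In the block $j$, let $z_{j,r}=(\norm{y_1}_p^p+\norm{y_2}_p^p)^{-1/p}y_r$, so that $z_{j,r}\approx y_r$. It is clear that (\ref{U}) defines a separating isometry, and
$$
U(\xi\eta^*)\approx W_1(\xi)y_1W_1'(\eta)^*+W_2(\eta)y_2W'_2(\xi)^*
$$
for unit vectors $\xi,\eta\in H_j$.

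Let $X,X'$ be given by Lemma \ref{local} for these two vectors, and let $\zeta\in\{\xi,\eta\}$. We regard $X_r(\zeta)$ as a column whose other entries vanish. By (\ref{Q}) and Lemma \ref{local} (iii),
$$
\re\sum_r\tau\bigl(W_r(\zeta)^*X_r(\zeta)d(y_r)\bigr)\geq1-\delta.
$$
Since $\sum_r\norm{y_r}_p^p\approx1$, Lemma \ref{density} yields $W_r(\zeta)y_r\approx X_r(\zeta)y_r$. Likewise $W'_r(\zeta)y^*_r\approx X'_r(\zeta)y^*_r$. Now Lemma \ref{local} (i) shows that $U(\xi\eta^*)\approx\iota T(\xi\eta^*)$. We conclude by Lemma \ref{rankone}, applied with a larger $\epsilon$.
\end{proof}

The next example shows that $\N$ has to be enlarged, even if $\M$ is commutative.

\begin{example}\label{ex}
Let $\omega=k^{-1/2}(1,\ldots,1)\in\ell^2_k$ and let $q=1-\omega\omega^*$. Regard $\ell^p_k$ as the diagonal of $S^p_k$, and define $T\colon\ell^p_k\to qS^p_kq\simeq S^p_{k-1}$ by $T(x)=qxq$. Then
$$
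\norm{x-T(x)}_p\leq2k^{-1/2}\norm{x}_2\leq2k^{-1/\max(p,2)}\norm{x}_p.
$$
Thus $T$ is an $\epsilon_k$-isometry, with $\epsilon_k\to0$. Being a completely positive contraction, it is also $\ell^1$-contractive \cite[Proposition 5.1]{LZ}. However $S^p_{k-1}$ does not contain $k$ nonzero disjoint elements. Hence there is no separating isometry from $\ell^p_k$ into $S^p_{k-1}$, and no isometry at all if $p\neq2$.
\end{example}

\section{Hyperfiniteness and stability}\label{sec5}

Let $\M$ be hyperfinite, let $(\M_\nu)$ be a net of finite dimensional subalgebras as in Section \ref{sec2}, and let $\A$ be its union. We apply Theorem \ref{finite} to the restriction of $T$ to $\M_\nu$. This gives separating isometries $U_\nu=U_\nu^1+U_\nu^2$, where $U^r_\nu$ is the part of (\ref{U}) involving the elements $z_{j,r}$. We regard them as maps into $L^p(B(\ell^2)\overline\otimes\N)$. They need not converge, and we will take limits of the associated representations instead.

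\begin{lemma}\label{Cauchy}
For any $x\in\A$ with $\norm{x}_p\leq1$, there is $\nu_0$ such that $U_\nu^r(x)\approx U_{\mu}^r(x)$ for $r=1,2$ and all $\mu\geq\nu\geq\nu_0$.
\end{lemma}

\begin{proof}
Let $\mu\geq\nu$. On the unit ball of $L^p(\M_\nu)$ we have $U_\nu\approx\iota T\approx U_\mu$, so it suffices to treat one value of $r$. Let $k_\nu$ be the unit of the sum of the one dimensional blocks of $\M_\nu$.

By (\ref{U}), for $U=U_\nu$ or $U=U_\mu$, and $x_1,x_2,x_3\in\M_\nu$, we have
$$
[U(x_1),U(x_2),U(x_3)]=U^1([x_1,x_2,x_3])+U^2([x_3,x_2,x_1]).
$$
In a block of $\M_\nu$ of size at least $2$, take unit vectors $\xi\perp\xi'$ and $\eta\perp\eta'$, and let $x_1=\xi\eta'^*$, $x_2=\xi'\eta'^*$, $x_3=\xi'\eta^*$. Then the right hand side is $U^1(\xi\eta^*)$. Hence $U^r_\nu\approx U^r_\mu$ on normalized rank one elements of $(1-k_\nu)\M_\nu$. We apply Lemma \ref{rankone} to the separating isometries $(U_\nu^1,U_\nu^2)$ and $(U_\mu^1,U_\mu^2)$, with values in an $\ell^p$-direct sum. It gives $U^2_\nu((1-k_\nu)x)\approx U^2_\mu((1-k_\nu)x)$ when $x\in\M_\nu$.

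A character of $\M_\mu$ restricts to a character of $\M_\nu$ or to $0$. Hence if $q$ is the unit of a fixed algebra of the net containing $x$, the projections $qk_\nu$ eventually decrease. Therefore $k_\nu x$ converges in $L^p(\M)$. Now $U_\nu^2(k_\nu x)=0$, whereas $U_\mu^2(k_\nu x)=U_\mu^2(k_\nu x-k_\mu x)$ has norm at most $\epsilon$ for large $\nu$.
\end{proof}

Let $\mathcal B=\A\oplus\A^{op}$. Let $G_\nu$ be the compact group of pairs $c=(u,v)$ of unitaries of $\M$ such that $u-1,v-1\in\M_\nu$, with product $(u,v)(u',v')=(uu',v'v)$. Then $G=\bigcup_\nu G_\nu$ is a group of unitaries in the unitization of $\mathcal B$. It acts isometrically on $L^p(\M)$ by $c\cdot x=uxv$. Homomorphisms and antihomomorphisms defined on $\mathcal B$ will be extended unitally to this unitization, and hence to $G$. We let $P=\iota(1)$ be the corner projection.

\begin{proposition}\label{equiv}
There are a Hilbert space $K$, a $*$-homomorphism $\Pi$ and an anti-$*$-homomorphism $\Gamma$ from $\mathcal B$ into $B(K)\overline{\otimes}\N$ such that
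\begin{equation}\label{eq}
\norm{\Pi(c)\,\iota T(x)\,\Gamma(c)-\iota T(c\cdot x)}_p\leq\delta\norm{x}_p,\qquad c\in G,\ x\in L^p(\M).
\end{equation}
If $T$ is onto, then $\Pi$ and $\Gamma$ can be chosen to commute with $P$.
\end{proposition}

\begin{proof}
With the notation of (\ref{U}) for $\M_\nu$, put for $a,b\in\M_\nu$
$$
\Pi_\nu(a,b)=W\Bigl(\bigoplus_j(a_j\oplus b_j^t)\otimes1\Bigr)W^*,\qquad
\Gamma_\nu(a,b)=W'\Bigl(\bigoplus_j(b_j\oplus a_j^t)\otimes1\Bigr)W'^*.
$$
These are a $*$-homomorphism and an anti-$*$-homomorphism on $\M_\nu\oplus\M_\nu^{op}$. For $c=(u,v)\in G_\nu$ and $x\in\M_\nu$, we have
\begin{equation}\label{Pinu}
\Pi_\nu(c)U_\nu(x)=U^1_\nu(ux)+U_\nu^2(xv)=U_\nu(c\cdot x)\Gamma_\nu(c)^*.
\end{equation}
Let $\theta_\nu$ and $\theta'_\nu$ be the upper left entries of $\Pi_\nu$ and $\Gamma_\nu$. Let $\theta,\theta'$ be their pointwise $w^*$-limits along an ultrafilter refining the net. Then $\theta$ extends to a unital completely positive map from the unitized $C^*$-completion of $\mathcal B$ into $\N$. By Paschke's form of Stinespring's theorem \cite{Pa}, $\theta$ is the upper left entry of a $*$-homomorphism $\Pi\colon\mathcal B\to B(K)\overline\otimes\N$. The same argument on $\mathcal B^{op}$ provides $\Gamma$ from $\theta'$, and we can use the same $K$.

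Let $c\in G$ and $x\in\A$, with $\norm{x}_p=1$. For large $\nu$, (\ref{Pinu}) gives
$$
\Pi_\nu(c)\,\iota T(x)\approx\iota T(c\cdot x)\,\Gamma_\nu(c)^*.
$$
The left hand side is supported in the first column and the right hand side in the first row. Hence both are close to their upper left entries, so that
$$
\theta_\nu(c)T(x)\approx T(c\cdot x)\theta'_\nu(c)^*,\qquad\norm{\theta_\nu(c)T(x)}_p\approx1.
$$
Moreover $\theta_\mu(c)T(x)\approx\theta_\nu(c)T(x)$ for large $\mu\geq\nu$, by (\ref{Pinu}) and Lemma \ref{Cauchy}. Passing to weak limits, we obtain
$$
\theta(c)T(x)\approx T(c\cdot x)\theta'(c)^*,\qquad\norm{\theta(c)T(x)}_p\approx1.
$$
By (\ref{dens1}), the last estimate implies $\tau((1-\theta(c)^*\theta(c))d(Tx))\approx0$. The column $(1-P)\Pi(c)P$ has squared modulus $1-\theta(c)^*\theta(c)$. Hence (\ref{dens1}) again shows that $\Pi(c)\iota T(x)\approx\iota(\theta(c)T(x))$. In the same way, $\iota T(c\cdot x)\Gamma(c)^*\approx\iota(T(c\cdot x)\theta'(c)^*)$. This proves (\ref{eq}).

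Assume now that $T$ is onto. By (\ref{eq}), $\norm{(1-P)\Pi(c)\iota(z)}_p\leq\delta\norm{z}_p$ for all $z\in L^p(\N)$, hence $\norm{(1-P)\Pi(c)P}\leq\delta$. Applying this to $c$ and $c^{-1}$, we get $\norm{\Pi(c)P\Pi(c)^*-P}\leq\delta$. Any $w^*$-cluster point of the averages $\int_{G_\nu}\Pi(c)P\Pi(c)^*\,dc$ is thus close to $P$ and commutes with $\Pi(G)$, hence with $\Pi(\mathcal B)$. Its spectral projection for $(1/2,\infty)$ has the same properties, so it equals $VPV^*$ for a unitary $V\approx1$ in $B(K)\overline\otimes\N$. We replace $\Pi$ by $V^*\Pi(\cdot)V$, and proceed likewise with $\Gamma$. This preserves (\ref{eq}).
\end{proof}

\begin{theorem}\label{main}
Let $1\leq p<\infty$ and $\gamma>0$. There is $\epsilon>0$, depending only on $p$ and $\gamma$, with the following property. Let $\M,\N$ be semifinite von Neumann algebras, with $\M$ hyperfinite, and let $T\colon L^p(\M)\to L^p(\N)$ be an $\epsilon$-isometry. If $p=2$, assume in addition that $T$ satisfies \textup{(\ref{l1})}.
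\begin{itemize}
\item[(i)] There are a Hilbert space $K$ and an isometry $U\colon L^p(\M)\to L^p(B(K)\overline{\otimes}\N)$ of the form \textup{(\ref{Yeadon})} such that $\norm{U-\iota T}\leq\gamma$.
\item[(ii)] If $T$ is onto, there is a surjective isometry $U\colon L^p(\M)\to L^p(\N)$ of the form \textup{(\ref{Yeadon})} such that $\norm{U-T}\leq\gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{adm}, we may assume that $T$ is $\epsilon$-admissible. It suffices to find a separating isometry $U\approx\iota T$. Let $\Pi,\Gamma$ be given by Proposition \ref{equiv}, and put
$$
U_0(x)=\lim_\nu\int_{G_\nu}\Pi(c)^*\,\iota T(c\cdot x)\,\Gamma(c)^*\,dc,\qquad x\in L^p(\M).
$$
For $p>1$, this is a weak limit along an ultrafilter refining the net. For $p=1$, we take the $w^*$-limit in the bidual and then its normal part. Taking the normal part is a contractive bimodule projection, so in all cases $\norm{U_0-\iota T}\leq\delta$ and
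\begin{equation}\label{cov}
U_0(c\cdot x)=\Pi(c)U_0(x)\Gamma(c),\qquad c\in G.
\end{equation}

Let us show that $U_0$ is separating. Let $q,q'\in\A$ be projections. Apply (\ref{cov}) to $c=(1+(\lambda-1)q,1)$ and to $c=(1,1+(\lambda-1)q')$, with $|\lambda|=1$. Comparing the coefficients of $\lambda-1$ gives
\begin{align*}
U_0(qx)&=\Pi(q,0)U_0(x)+U_0(x)\Gamma(q,0),\\
U_0(xq')&=\Pi(0,q')U_0(x)+U_0(x)\Gamma(0,q').
\end{align*}
If $x=qxq'$, it follows that
$$
U_0(x)=\Pi(q,0)U_0(x)\Gamma(0,q')+\Pi(0,q')U_0(x)\Gamma(q,0).
$$
Thus the left and right supports of $U_0(x)$ lie under $\Pi(q,q')$ and $\Gamma(q,q')$. Consequently $U_0$ preserves disjointness on $\A$.

Now let $a,b\in L^p(\M)$ be disjoint. By Kaplansky's theorem and functional calculus, the left and right supports of $a$ are strong limits of projections $q_i,q_i'\in\A$. Take $a_i,b_i\in\A$ converging to $a,b$. Then $q_ia_iq'_i$ and $(1-q_i)b_i(1-q_i')$ are disjoint elements of $\A$ converging to $a$ and $b$. Hence $U_0(a)$ and $U_0(b)$ are disjoint.

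It remains to normalize $U_0$. The function $x\mapsto\norm{U_0(x)}_p^p$ is additive on disjoint elements, and it is $G$-invariant by (\ref{cov}). On $\M_\nu$ it therefore equals $\tau(h_\nu|x|^p)$, for a central element $h_\nu$ of $\M_\nu$ with spectrum in $[1-\delta,1+\delta]$. A $w^*$-cluster point $h$ of the net $(h_\nu)$ is central in $\M$ and satisfies $\norm{h-1}\leq\delta$. We have $\norm{U_0(x)}_p^p=\tau(h|x|^p)$ on $\A$, hence on $L^p(\M)$. Thus $U(x)=U_0(h^{-1/p}x)$ is a separating isometry, and $U\approx\iota T$. This proves (i).

If $T$ is onto, we choose $\Pi$ and $\Gamma$ commuting with $P$. Then $U_0$ and $U$ take values in the corner $L^p(\N)$. Being close to the surjective $\epsilon$-isometry $T$, the map $U$ is onto. This proves (ii).
\end{proof}

\begin{corollary}\label{cor}
Let $1\leq p\neq2<\infty$, and let $\M,\N$ be semifinite, with $\M$ hyperfinite.
\begin{itemize}
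\item[(i)] For any $\gamma>0$ there is $\epsilon>0$, depending only on $p$ and $\gamma$, such that the range of any $\epsilon$-isometry $L^p(\M)\to L^p(\N)$ is the range of a projection of norm at most $1+\gamma$.
\item[(ii)] There is $\epsilon_p>0$, depending only on $p$, such that $\M$ and $\N$ are Jordan $*$-isomorphic whenever the Banach--Mazur distance between $L^p(\M)$ and $L^p(\N)$ is less than $1+\epsilon_p$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $U=wBJ$ be given by Theorem \ref{main}, and write $J=\pi+\sigma$. For $1\leq q<\infty$, put $U_q(x)=wB^{p/q}J(x)$, and let $U_\infty=wJ$. Polar decomposition shows that $U_q\circ m_q=m_q\circ U$. Hence $U_q$ extends to an isometry on $L^q(\M)$, which is onto if $U$ is. In the situation of (ii), the adjoint of $U_1$ is therefore a surjective isometry from $\N$ onto $\M$, and Kadison's theorem \cite{Ka} applies.

To prove (i), note that $\tau(B^p\pi(\cdot))$ and $\tau(B^p\sigma(\cdot))$ are traces on $\M$, whose sum is $\tau$ because $U$ is an isometry. Hence $\tau(U_{p'}(y)^*U(x))=\tau(y^*x)$. The adjoint of $U_{p'}$ for this pairing, or its preadjoint if $p=1$, is thus a contraction $S$ with $SU=I$. Then $\norm{S\iota T-I}\leq\delta$, and $T(S\iota T)^{-1}S\iota$ is a projection onto the range of $T$, of norm at most $(1+\epsilon)/(1-\delta)$.
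\end{proof}

\begin{remark}
\

(a)\ For $p=2$, assumption (\ref{l1}) cannot be dropped, as the rotation of angle $\pi/4$ on $\ell^2_2$ shows. It holds for all $2$-positive contractions, by \cite[Proposition 5.1]{LZ}. For hyperfinite $\M$, Theorem \ref{main} is thus a stable version of \cite[Theorem 4.2]{LZ}, which states that the $\ell^1$-contractive isometries between $L^2$-spaces are those of the form (\ref{Yeadon}).

\smallskip
(b)\ Our proof uses ultrapowers and gives no explicit dependence of $\epsilon$ on $\gamma$. We also do not know whether hyperfiniteness of $\M$ can be removed from Theorem \ref{main}.
\end{remark}

\end{document}
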